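\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{fullpage}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cW}{\mathcal W}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\SSi}{\mathrm{SS}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{eg}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theo}[definition]{Theorem}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lem}[definition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Propagation of singularities on the base of a Lie groupoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

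\begin{abstract}
Dave and Kunzinger related the propagation of singularities on a Lie groupoid to that on its base, for compact groupoids with surjective anchor. We remove both assumptions. For a positive principal symbol, connected fibers and almost every time, we determine the wavefront relation of the propagator on the base. It consists of a Hamiltonian graph and the closure of the linear holonomy relation on the conormal bundles of the orbits. This always holds modulo compact operators. Modulo smoothing operators it holds under a \L ojasiewicz inequality for the anchor, and can fail without it. We also show that the heat kernel of a Lie groupoid need not be transversally smooth.
\end{abstract}

\maketitle

\section{Introduction}

Singularities of solutions of a first order hyperbolic equation on a closed manifold travel along the Hamiltonian flow of the principal symbol \cite{Hormander}. On foliated or singular spaces the natural operators differentiate only in certain directions, and are described by the pseudo-differential calculus of a Lie groupoid $G$ over a manifold $M$ \cite{NWX,LN}. An operator $D$ of this calculus acts on the fibers of $G$, and also on $M$ through the vector representation $\pi$. One would like to know how the group $U(t)=e^{-it\pi(D)}$ moves the singularities of distributions on $M$.

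Dave and Kunzinger \cite[Lemma 5.4, Theorem 6.4]{DK} showed that $\pi$ intertwines the two dynamics and that the anchor map relates the two wavefront sets. They assume that $G$ is compact, the anchor is surjective and $D$ is elliptic, so that $\pi(D)$ is an ordinary elliptic operator. They expected similar results for manifolds with corners. Lescure and Vassout \cite{LV1,LV2} later proved, for elliptic symmetric $D$ on any groupoid with compact base, that $e^{-itD}$ is a Fourier integral operator on $G$ up to a remainder that is smooth along the orbits and transversally continuous. Such a remainder gives no control of wavefront sets on $M$. For regular foliations, the action of functions of $D$ on Sobolev spaces of $M$ was studied by Kordyukov \cite{Kordyukov}. Propagation along the leaves of a smooth involutive characteristic manifold goes back to Sj\"ostrand \cite{Sjostrand}; see \cite{Letrouit} for the subelliptic wave equation.

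We first extend the results of \cite{DK} to arbitrary Lie groupoids with compact base and to all $D$ with real principal symbol. Equivariance and longitudinal propagation hold also in the presence of corners (Theorems \ref{equivariance} and \ref{longitudinal}). On a closed manifold $M$, the ordinary wavefront set follows a Hamiltonian flow $\Phi_t$ outside the set $Z$ of covectors conormal to the orbits (Theorem \ref{offZ}).

The main result concerns $Z$ itself. This set is empty in \cite{DK}, and in general it is not a manifold. The groupoid acts on it by linear holonomy. If the symbol of $D$ is positive and the fibers of $G$ are connected, we prove that for almost every $t$ the wavefront relation of $U(t)$ is exactly
\begin{equation}\label{main}
\{(\Phi_t\eta,\eta)\mid \eta\notin Z\}\ \cup\ \overline{\{(g\eta,\eta)\mid \eta\in Z,\ g\in G\}}
\end{equation}
(Theorem \ref{exact}). Conormal singularities thus spread instantly over whole orbits. Modulo compact operators no further hypothesis is needed. Modulo smoothing operators we assume a \L ojasiewicz inequality, which holds for anchors of constant rank and for real analytic anchors. Neither this inequality, nor positivity, nor the restriction to almost every $t$ can be omitted.

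The upper bound cannot be obtained by pushing a smooth remainder forward from $G$ to $M$. Indeed, we construct a groupoid for which the remainder of \cite{LV2} is not smooth and the heat kernel is not H\"older continuous (Theorem \ref{heat}). Smoothness of the heat kernel is known for holonomy groupoids \cite{Heitsch} and certain boundary groupoids \cite{So}. The general problem is formulated in \cite[Conjecture 1.6]{So} and recorded as open in \cite{Bohlen}.

Our lower bound combines three known ideas. These are the passage to a limit representation by rescaling, as in the Helffer--Nourrigat theory \cite{AMY}, analyticity in time for semibounded generators \cite{Hegerfeldt}, and the sheaf quantization of Hamiltonian flows \cite{GKS}.

\section{Geometric basics}

We collect here the facts on groupoid actions that the analysis requires. Throughout, $G$ is a Hausdorff Lie groupoid over a compact manifold $M$, with domain and range maps $d,r$, fibers $G_x=d^{-1}(x)$, Lie algebroid $A$ and anchor $q$. In this section and the next, $M$ may have corners as in \cite{NWX}: the $G_x$ have no boundary and $q(A)$ is tangent to the faces.

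We write $\Psi^m(G)$ for the classical, uniformly supported operators of order $m$ \cite{NWX}, and identify $\Psi^{-\infty}(G)$ with $C_c^\infty(G)$. We fix $D\in\Psi^1(G)$ with real principal symbol $p$. Manifolds carry fixed positive densities, and cones are identified with subsets of sphere bundles.

\subsection{Operators on $G$-spaces}
A $G$-space is a manifold $N$ with a smooth left action of $G$ along a map $J:N\to M$. An operator $P\in\Psi^m(G)$ acts on $C^\infty(N)$ by
\[
(\pi_N(P)w)(n)=P_{J(n)}\big(g\mapsto w(gn)\big)(J(n)).
\]
For $N=G$ this is $P$ itself. For $N=M$ it is the vector representation $\pi$, characterized by $P(u\circ r)=(\pi(P)u)\circ r$.

Cover the support of the reduced kernel of $P$ by finitely many charts $(x,v)\mapsto\gamma(x,v)\in G_x$ in which each $\gamma(\cdot,v)$ is a local bisection. Along the units take $\gamma(x,v)=\exp(\sum v_jX_j)(x)$ for a local frame $(X_j)$ of $A$. Then $\pi_N(P)$ is a finite sum of operators
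\begin{equation}\label{local}
w\mapsto\int k(n,v)\,w(\varphi_v(n))\,dv,\qquad \varphi_v(n)=\gamma(J(n),v)\,n .
\end{equation}
Here $k$ vanishes unless $(J(n),v)$ lies in a compact part of the chart. It is smooth, except in the charts along the units. There it is a cutoff in $v$ times $(2\pi)^{-\operatorname{rk}A}\int e^{-iv\cdot\xi}a(n,\xi)\,d\xi$, with $a$ a classical symbol of order $m$. The leading terms of these symbols add up to $\sigma(P)$.

Let $\cP^m(N)$ denote all finite sums of this form, where $k$ may depend on $n$ and not only on $J(n)$. These operators are properly supported, and their principal symbols are functions on $J^*A^*\setminus0$. The substitution $n\mapsto\varphi_v^{-1}(n)$ shows that $\cP^m(N)$ is closed under formal adjoints, which conjugate the symbol. In particular $\pi(P)^*=\pi(P^\dagger)$ for some $P^\dagger\in\Psi^m(G)$ with symbol $\overline{\sigma(P)}$.

\subsection{Hamiltonian flows}
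A section $X$ of $A$ defines a linear function $\ell_X$ on $A^*$ and a vector field $X_N$ on $N$. The map $q_N^*:T^*N\to A^*$ given by $\ell_X(q_N^*\eta)=\eta(X_N)$ is Poisson for the structure $\{\ell_X,\ell_Y\}=\ell_{[X,Y]}$. Let $Z_N$ be the set of nonzero covectors on which it vanishes.

The Hamiltonian flow $\mu_t$ of $p$ on $A^*\setminus0$ is complete, since it is homogeneous and $M$ is compact. Let $\Phi_t$ be the Hamiltonian flow of $p\circ q_N^*$ on $\{q_N^*\neq0\}$.

\begin{lem}\label{flows}
The flow $\Phi_t$ is complete and $q_N^*\circ\Phi_t=\mu_t\circ q_N^*$. Each trajectory is traced out by the cotangent lift of the action of a family of bisections, which depends only on the image of the trajectory in $A^*$. In particular, if $f:N\to N'$ is equivariant, $\eta\in T^*_{f(n)}N'$ and $q_{N'}^*\eta\ne0$, then $\Phi_t(f^*\eta)=f^*(\Phi_t\eta)$, at a point of $N$ that $f$ maps to the base point of $\Phi_t\eta$.
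\end{lem}

\begin{proof}
At a point $\xi\neq0$ of $A^*$ the differentials $d\ell_X$ fill the cotangent space. Given a trajectory $\xi(t)$ of $\mu_t$, we can therefore choose a smooth family of sections $X_t$ with $d\ell_{X_t}=dp$ at $\xi(t)$. As $M$ is compact, $X_t$ integrates to a family of global bisections. The cotangent lift of their action is the Hamiltonian flow of $\ell_{X_t}\circ q_N^*$. An integral curve starting over $\xi(0)$ stays over $\xi(t)$. There the differentials of $\ell_{X_t}\circ q_N^*$ and $p\circ q_N^*$ agree, so the curve is a trajectory of $\Phi_t$.
\end{proof}

The set $Z=Z_M$ consists of the nonzero covectors conormal to the orbits of $G$. The groupoid acts on it: $g\eta$ is determined by $r^*(g\eta)=d^*\eta$ in $T_g^*G$, or equivalently by the cotangent lift of any bisection through $g$.

\begin{definition}
In $S^*M\times S^*M$ we set
\[
\cC_t=\{(\Phi_t\eta,\eta)\mid\eta\notin Z\},\qquad \cR=\{(g\eta,\eta)\mid \eta\in Z,\ d(g)=\text{base point of }\eta\}.
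\]
We say that $G$ satisfies the \L ojasiewicz condition if $Z=\emptyset$ or, for some $c,\alpha>0$,
\begin{equation}\label{Loj}
|q^*\eta|\ge c\,\dist(\eta,Z)^\alpha\qquad(\eta\in S^*M).
\end{equation}
\end{definition}

\begin{eg}
If $q$ has constant rank, then \eqref{Loj} holds with $\alpha=1$, and $\cR$ is the linear holonomy relation of the orbit foliation. For an irrational linear flow on the torus, $\overline\cR$ relates any two conormal vectors with the same coorientation. By the \L ojasiewicz inequality, \eqref{Loj} also holds whenever $q$ is real analytic in suitable local coordinates and frames. This covers analytic Lie group actions.
\end{eg}

\section{Longitudinal regularity}

In this section we construct $U(t)$ and prove the statements that need no microlocal analysis on $M$. For $k\ge0$ let $H^k$ be the ordinary Sobolev space of $M$, and let $H^{-k}$ be its dual. Fix vector fields $Y_1,\dots,Y_l$ spanning $TM$.

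\begin{lem}\label{commutator}
For $P\in\Psi^m(G)$ and any vector field $Y$ on $M$ there are $P_0,\dots,P_l\in\Psi^{m-1}(G)$ with
\[
[Y,\pi(P)]=\pi(P_0)+\textstyle\sum_j\pi(P_j)Y_j .
\]
If $m=0$, then $\pi(P)$ is bounded on $H^k$ for every $k\in\Z$.
\end{lem}

\begin{proof}
Apply $Y$ to \eqref{local} and write $(\varphi_v)_*Y-Y=\sum c_j(\cdot,v)Y_j$. In the charts along the units we can take $c_j(\cdot,0)=0$, so multiplying $k$ by $c_j$ lowers the order by one. The remaining term, with kernel $Yk$, comes from an operator of order $m$. Any such operator can be written as $Q_0+\sum Q_iX_i$, with $Q_i\in\Psi^{m-1}(G)$ and sections $X_i$ of $A$. Since $\pi(X_i)=q(X_i)$ is a combination of the $Y_j$, the formula follows.

Operators with continuous kernel $k$ are bounded on $L^2$ by Minkowski's inequality. H\"ormander's square root argument extends this to order zero, cf.\ \cite{LN}. The formula then gives boundedness on $H^k$ for $k>0$ by induction, and duality gives the rest.
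\end{proof}

\begin{theo}\label{equivariance}
The operator $-i\pi(D)$ generates a group $U(t)$ that is strongly continuous on every $H^k$, $k\in\Z$. For $u\in C^\infty(M)$ one has $e^{-itD}(u\circ r)=(U(t)u)\circ r$. Consequently, for all $P\in\Psi^m(G)$,
\[
\pi\big(e^{-itD}Pe^{itD}\big)=U(t)\,\pi(P)\,U(-t).
\]
\end{theo}

Here $e^{-itD}$ is the fiberwise solution operator on exponentially weighted Sobolev spaces, as in the proof, and $\pi$ is still defined by $P(u\circ r)=(\pi(P)u)\circ r$.

\begin{proof}
The operator $D-D^\dagger$ has order zero. Together with Lemma \ref{commutator} this gives
\[
|\operatorname{Re}(i\pi(D)u,u)_{H^k}|\le C_k\|u\|_{H^k}^2\qquad(k\geq0).
\]
Define $D_\varepsilon\in\Psi^{-\infty}(G)$ by inserting a real cutoff $\chi(\varepsilon\xi)$ in the symbols of $D$. The estimate uses only finitely many symbol seminorms, so it holds uniformly for $D_\varepsilon$. Hence the groups $e^{-it\pi(D_\varepsilon)}$ have norm at most $e^{C_k|t|}$ on $H^k$. Moreover $\pi(D-D_\varepsilon):H^{k+2}\to H^k$ has norm $O(\varepsilon)$. By Duhamel's formula the groups converge strongly to a solution operator $U(t)$, which is unique by the same estimate. For $k<0$ take the adjoint of the group associated with $D^\dagger$.

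A metric on $A$ gives each $G_x$ bounded geometry, and $D_x$ is a uniform pseudo-differential operator for it. Let $\varrho$ be a smoothing of the distance to the unit $x$. Conjugation by $e^{a\varrho}$ changes $D_x$ by a uniform operator of order zero. The same energy argument thus defines $e^{-itD_x}$ on $e^{a\varrho}H^k(G_x)$ for all $a$ and $k$. Volume growth is at most exponential, so for large $a$ these spaces contain $r^*C^\infty(M)$. The functions $e^{-itD}(u\circ r)$ and $(U(t)u)\circ r$ solve the same Cauchy problem in them, and hence coincide.
\end{proof}

When $q$ is not surjective, $\pi(\Psi^{-\infty}(G))$ does not consist of smoothing operators. We therefore measure longitudinal regularity relative to a fixed Sobolev space, as in \cite{MVW}.

\begin{definition}
Let $H^{k,\infty}$ be the Fr\'echet space of $u\in H^k$ such that $\pi(P)u\in H^k$ for all $P\in\Psi^\infty(G)$. For $u\in H^k$ put
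\[
I^k(u)=\{\sigma(P)\mid P\in\Psi^0(G),\ \pi(P)u\in H^{k,\infty}\}.
\]
The zero set of this ideal in $A^*\setminus0$ is denoted by $\WF_G^k(u)$.
\end{definition}

\begin{theo}\label{longitudinal}
For $u\in H^k$ one has $I^k(U(t)u)=\mu_{-t}^*I^k(u)$. Hence $\WF^k_G(U(t)u)=\mu_t\WF^k_G(u)$.
\end{theo}

\begin{proof}
Solve the transport equations along $\mu_t$ and sum asymptotically, as in Egorov's theorem. This extends any element of $\Psi^m(G)$, prescribed at any one time, to a smooth family $P_t\in\Psi^m(G)$ with $\sigma(P_t)=\sigma(P_0)\circ\mu_{-t}$ and $S_t=\partial_tP_t+i[D,P_t]\in\Psi^{-\infty}(G)$. Then
\begin{equation}\label{egorov}
\pi(P_t)U(t)-U(t)\pi(P_0)=\int_0^tU(t-s)\pi(S_s)U(s)\,ds .
\end{equation}
The right side is bounded on $H^k$ whatever the order $m$. Since $P_t$ is arbitrary, $U(t)$ is continuous on $H^{k,\infty}$, locally uniformly in $t$. As $\pi(S_s)$ maps $H^k$ into $H^{k,\infty}$, so does the right side of \eqref{egorov}. Thus $\pi(P_0)u\in H^{k,\infty}$ if and only if $\pi(P_t)U(t)u\in H^{k,\infty}$.
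\end{proof}

\section{Singularities away from the conormal set}

From now on $M$ has no boundary. We work on a general $G$-space $N$ without boundary, since the results will be applied to $M$, to $G$, and to the conormal bundle of an orbit. The microsupport of a pseudo-differential operator $B$ is denoted by $\WF(B)$.

\begin{lem}\label{microlocal}
Let $L\in\cP^m(N)$, and let $B\in\Psi^0(N)$ have compactly supported kernel and $\WF(B)\cap Z_N=\emptyset$. Then $LB$ and $BL$ are classical pseudo-differential operators of order $m$, with principal symbol $\sigma(B)\cdot(\sigma(L)\circ q_N^*)$ and microsupport in $\WF(B)$. If $L=\pi_N(P)$, the microsupport also lies over $\WF(P)$.
\end{lem}

\begin{proof}
We may assume that $B$ is given in a chart by a symbol $b$ whose conic support misses $Z_N$. The kernel of $LB$ is then a sum of inverse Fourier transforms in $\eta$ of
\begin{equation}\label{oscill}
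\int k(n,v)\,e^{i\varphi_v(n)\cdot\eta}\,b(\varphi_v(n),\eta)\,dv .
\end{equation}
The $v$-gradient of the phase is $q_N^*(\varphi_v(n),\eta)$, expressed in the frame $\partial_v\gamma$. Its length is comparable to $|\eta|$ on the support of $b$. If $k$ is smooth, \eqref{oscill} is therefore rapidly decreasing in $\eta$ with all derivatives.

Otherwise \eqref{oscill} is a pseudo-differential operator in $v$, applied to an oscillating function with nonstationary phase and evaluated at $v=0$. By the standard asymptotic expansion it equals $e^{in\cdot\eta}$ times a classical symbol. The leading term is $a(n,q_N^*\eta)\,b(n,\eta)$, and every term is a sum of products of derivatives of these two factors. For $BL$ take adjoints.
\end{proof}

\begin{prop}\label{localprop}
Let $L\in\cP^1(N)$ have principal symbol $p$.
\begin{enumerate}[(a)]
\item If $w$ is continuous in $t$ with values in some $H^k_{\mathrm{loc}}(N)$ and $(\partial_t+iL)w=0$, then
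\[
\WF(w(t))\setminus Z_N=\Phi_t(\WF(w(0))\setminus Z_N).
\]
\item Let $\Gamma\subset S^*N\setminus Z_N$ be compact and $T>0$. There is an $\tilde L\in\Psi^1(N)$, with compactly supported kernel and real principal symbol, with the following property. If $w_0\in\mathcal E'(N)$ and $\WF(w_0)\subset\Gamma$, then $w(t)=e^{-it\tilde L}w_0$ satisfies $\WF(w(t))=\Phi_t\WF(w_0)$ for $|t|\le T$, and $(\partial_t+iL)w$ is smooth with compact support in $[-T,T]\times N$.
\end{enumerate}
\end{prop}

\begin{proof}
The set $\Gamma_T=\bigcup_{|t|\le T}\Phi_t\Gamma$ is compact and misses $Z_N$. Choose $B$ as in Lemma \ref{microlocal}, with real principal symbol and microlocally equal to the identity near $\Gamma_T$. Put $\tilde L=BL$. Its principal symbol is $p\circ q_N^*$ near $\Gamma_T$. If $C\in\Psi^0(N)$ is compactly supported and microsupported close to $\Gamma_T$, then $C(L-\tilde L)$ and $(L-\tilde L)C$ are smoothing.

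Both assertions now follow from the classical propagation theorem for $\partial_t+i\tilde L$ \cite[\S23.1]{Hormander}. For (a), let $\Gamma$ be a point. Then $(\partial_t+i\tilde L)w$ is microlocally smooth near $\Gamma_T$, uniformly in $t$. For (b), write $w=Cw$ modulo smooth functions.
\end{proof}

\begin{theo}\label{offZ}
Let $u\in H^k$. Then $\WF(U(t)u)\setminus Z=\Phi_t(\WF(u)\setminus Z)$ and
\[
q^*(\WF(u)\setminus Z)\subset\WF_G^k(u).
\]
The inclusion is an equality over every point $x\in M$ at which $\WF(u)$ misses $Z$.
\end{theo}

\begin{proof}
The first statement is Proposition \ref{localprop}(a). Suppose that $\eta\notin Z$, $\pi(P)u\in H^{k,\infty}$ and $\sigma(P)(q^*\eta)\neq0$. Take $B$ elliptic at $\eta$ with $\WF(B)\cap Z=\emptyset$, and elliptic operators $Q_j\in\Psi^j(G)$. Then $B\pi(Q_jP)u\in H^k$ for all $j$. By Lemma \ref{microlocal}, $B\pi(Q_jP)$ is elliptic of order $j$ on a fixed neighborhood of $\eta$, so $\eta\notin\WF(u)$.

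Conversely, let $\WF(u)$ miss $Z$ over $x$, and let $0\ne\xi\in A_x^*\setminus q^*\WF(u)$. Choose $P$ elliptic at $\xi$, with kernel supported near the unit $x$ and microsupport disjoint from $q^*\WF(u)$. By Lemma \ref{microlocal}, $\pi(P)u$ is smooth, so $\xi\notin\WF^k_G(u)$.
\end{proof}

For surjective $q$ we get $\WF^k_G(u)=q^*\WF(u)$. With Theorem \ref{equivariance} this recovers the comparison of the two dynamics in \cite{DK}, with no compactness assumption on $G$.

\section{Propagation of singularities}

We now determine what happens on $Z$. The second relation below is the one suited to microlocal defect measures \cite{Gerard}.

\begin{definition}
Let $S$ act continuously on $C^\infty(M)$ and on $\mathcal D'(M)$. A pair $(\eta',\eta)\in S^*M\times S^*M$ lies outside $\cW(S)$ if $B'SB$ is smoothing for some $B',B\in\Psi^0(M)$ elliptic at $\eta'$ and $\eta$ respectively. It lies outside $\cW_c(S)$ if some such $B'SB$ is compact on $L^2$.
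\end{definition}

Both relations are closed, and $\cW_c(S)\subset\cW(S)$. By a partition of unity and the closed graph theorem, $\cW(S)$ is the smallest closed relation such that $\WF(Su)\subset\cW(S)\circ\WF(u)$ for all $u$.

\subsection{The upper bound}
We use a parametrix on $G$, as in \cite{LV2}, but estimate its error on $M$.

\begin{lem}\label{parametrix}
For $|t|\le T$ there are operators $V(t)$ with $V(0)=1$ and $\cW(V(t))\subset\cC_t\cup\cR$, such that the following holds for $E(t)=\partial_tV(t)+iV(t)\pi(D)$. The operators $E(t)$ and $E(t)V(s)$ are of the form $\pi(f)$, with $f$ in a bounded subset of $C_c^\infty(G)$.
\end{lem}

\begin{proof}
A distribution $\kappa\in\mathcal E'(G)$ defines an operator $V$ by
\[
(Vu,v)_{L^2(M)}=\big((u\circ r)(\bar v\circ d),\kappa\big)_{L^2(G)}.
\]
The identity corresponds to a delta distribution $\kappa(0)$ along $M$. Its wavefront set $N^*M\setminus0$ misses $Z_G$. Apply Proposition \ref{localprop}(b), with time reversed, to the adjoint $D^*\in\cP^1(G)$. We obtain $\kappa(t)$ with $\WF(\kappa(t))=\Phi_{-t}(N^*M\setminus0)$ such that $\rho=(\partial_t-iD^*)\kappa$ is smooth and compactly supported. Let $V(t)$ correspond to $\kappa(t)$. Since $D$ commutes with multiplication by $\bar v\circ d$, the operator $E(t)$ corresponds to $\rho(t)$.

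By Lemma \ref{flows}, each covector in $\WF(\kappa(s))$ is obtained from $N^*M\setminus 0$ by left translation with a bisection. Such translations preserve the fibration $r$, whose fibers are transverse to $M$. So the covector does not annihilate the $r$-fiber. Now $E(t)V(s)$ corresponds to the convolution of $\kappa(s)$ with $\rho(t)$, which integrates $\kappa(s)$ against a smooth function along the $r$-fibers. This convolution is therefore smooth, uniformly in $s$ and $t$.

The Schwartz kernel of $V(t)$ is the push-forward of $\overline{\kappa(t)}$ under $(d,r)$. If $(\eta',-\eta)$ is in its wavefront set, then at some $g\in G$ the covector $\theta=r^*\eta-d^*\eta'$ is zero or lies in $\WF(\kappa(t))$. In the first case $\eta=g\eta'$, so $(\eta',\eta)\in\cR$. In the second case $q^*\eta=q_G^*\theta\neq0$. Apply Lemma \ref{flows} to $(r,d):G\to M\times M$, with $G$ acting on the first factor. It shows that $\Phi_t\theta=r^*(\Phi_t\eta)-d^*\eta'$. This covector is conormal to $M$, which means $\eta'=\Phi_t\eta$. In both cases $\eta$ and $\eta'$ are nonzero, so $V(t)$ acts on $C^\infty(M)$ and $\mathcal D'(M)$, and the bound on $\cW(V(t))$ follows.
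\end{proof}

\begin{lem}\label{tail}
Let $B',B\in\Psi^0(M)$ with $\WF(B')\times\WF(B)$ disjoint from $\overline\cR$. Let $\Theta=\pi(f_1)\cdots\pi(f_n)$, with the $f_j$ in a fixed bounded subset of $C_c^\infty(G)$. Then $B'\Theta B$ is smoothing, uniformly in the $f_j$. If \eqref{Loj} holds, then $\|B'\Theta B\|_{H^{-k}\to H^k}\le C_k^n$ for all $k\ge0$.
\end{lem}

\begin{proof}
Call a quantity \emph{admissible} if it is at most $C^n$, where $C$ may depend on the number of derivatives involved but not on $n$ or the $f_j$. The norms of $\Theta$ on the spaces $H^k$ are admissible, so smoothing parts of $B$ and $B'$ can be ignored. By a partition of unity we may assume that $B$ is given in a chart by a left symbol $b$, and $B'$ by a right symbol $b'$. We may also assume that these vanish for small frequencies and that $\supp b'\times\supp b$ has distance at least $3c>0$ from $\overline\cR$, for the sum metric on $S^*M\times S^*M$.

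By \eqref{local}, $\Theta$ is an integral, of admissible total mass, of operators $w\mapsto a\cdot(w\circ\varphi)$. Here $\varphi$ is a composition of $n$ local diffeomorphisms induced by bisections. By the chain rule, the derivatives of $a$, $\varphi$ and $\varphi^{-1}$ are admissible on the relevant supports. Let $C_0\geq 1$ be a Lipschitz constant for the cotangent lift to $S^*M$ of each factor. Decrease $c$ so that the chart domains contain the $c$-neighborhoods of the supports, and put $\delta=cC_0^{-n}$. Split $b=b_1+b_2$, with $b_1$ supported within $\delta$ of $Z$ and $b_2$ at distance at least $\delta/2$ from $Z$. This can be done with admissible symbol seminorms. Let $B_1,B_2$ be the corresponding operators.

Consider $B'a\varphi^*B_1$. Its kernel is an integral over $(z,\eta',\eta)$ with amplitude $b'(z,\eta')a(z)b_1(\varphi(z),\eta)$, and the $z$-gradient of the phase is $\varphi^*\eta-\eta'$. On the support choose $\eta_0\in Z$ within $\delta$ of $\eta$. Then $(\varphi^*\eta_0,\eta_0)\in\cR$, and $\varphi^*\eta_0$ is within $c$ of $\varphi^*\eta$. Hence the directions of $\eta'$ and $\varphi^*\eta$ are at least $c$ apart, and
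\[
|\varphi^*\eta-\eta'|\ge C^{-n}(|\eta|+|\eta'|).
\]
Repeated integration by parts in $z$ shows that the kernel is smooth with admissible derivatives.

On $\supp b_2$ we have $|q^*\eta|\ge\varepsilon_n|\eta|$ for some $\varepsilon_n>0$. Integration by parts in \eqref{oscill} shows that $\pi(f_n)B_2$ has a smooth kernel. Each of its derivatives is bounded by a power of $\varepsilon_n^{-1}$ times an admissible quantity. The other factors of $B'\Theta B_2$ have admissible norms on $H^k$. Under \eqref{Loj}, $\varepsilon_n^{-1}$ is admissible as well.
\end{proof}

\begin{theo}\label{upper}
For every $t$ one has $\cC_t\subset\cW_c(U(t))\subset\cC_t\cup\overline\cR$. If \eqref{Loj} holds, then also $\cW(U(t))\subset\cC_t\cup\overline\cR$.
\end{theo}

\begin{proof}
Let $B$ be elliptic at $\eta\notin Z$, with $\Gamma=\WF(B)$ disjoint from $Z$. By Proposition \ref{localprop}(b) and Theorem \ref{equivariance}, $(U(t)-e^{-it\tilde L})B$ is smoothing. If $B'$ is elliptic at $\Phi_t\eta$, then $e^{it\tilde L}B'e^{-it\tilde L}B$ is elliptic at $\eta$ by Egorov's theorem, and so is not compact. This proves the first inclusion.

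Differentiating $V(t-s)U(s)$ in $s$ gives $U(t)=V(t)-\int_0^tE(t-s)U(s)\,ds$. By iteration,
\[
U(t)=V(t)+\sum_{n\ge1}(-1)^n\int_{t_0+\dots+t_n=t}E(t_1)\cdots E(t_{n-1})\,\big(E(t_n)V(t_0)\big).
\]
The $n$-th integral is over a simplex of volume $|t|^n/n!$, so the series converges in operator norm on $L^2$.

Given $(\eta',\eta)\notin\cC_t\cup\overline\cR$, choose $B',B$ as in Lemma \ref{tail}, elliptic at $\eta',\eta$, such that $B'V(t)B$ is smoothing. By Lemmas \ref{parametrix} and \ref{tail}, every term of the series for $B'U(t)B$ is smoothing, so the sum is compact. Under \eqref{Loj} the $n$-th term has norm at most $C_k^n|t|^n/n!$ from $H^{-k}$ to $H^k$, so the sum is smoothing.
\end{proof}

\subsection{Spreading along the orbits}
We need to join two points of an orbit by a bicharacteristic. For Riemannian symbols this is the Hopf--Rinow theorem. For symbols that are not convex we use microlocal sheaf theory, in the manner of \cite{GKS}.

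\begin{lem}\label{chord}
Let $Q$ be a connected manifold. Let $h>0$ be smooth and homogeneous of degree one on $T^*Q\setminus0$, with complete Hamiltonian flow $\phi_t$. For any $x\neq y$ in $Q$ there are $t\in\R$ and $\eta\in T_x^*Q\setminus0$ with $\phi_t\eta\in T_y^*Q$.
\end{lem}

\begin{proof}
By \cite[Proposition 3.2, Theorem 3.7]{GKS} there is a locally bounded complex of sheaves on $Q\times Q\times\R$ with the following properties. At $t=0$ it is the constant sheaf of the diagonal. Its support is proper over $Q\times\R$ for both projections. Outside the zero section, its microsupport lies in $\{(\phi_t\eta,-\eta,t,-h(\eta))\}$.

Let $\cF$ be its restriction to $Q\times\{x\}\times\R$. Then $\cF|_{t=0}$ is the skyscraper sheaf at $x$, and $\supp\cF$ is proper over $\R$. The nonzero part of $\SSi(\cF)$ lies in
\[
\{(\phi_t\eta,\,t,\,-h(\eta))\mid\eta\in T_x^*Q\setminus0,\ t\in\R\}.
\]
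The direct image of $\cF$ on $\R$ is therefore constant. In particular there is a class $s\in H^0(Q\times\R;\cF)$ with nonzero germ at $(x,0)$.

Choose a smooth path $\gamma:\R\to Q$ with $\gamma(0)=x$ and $\gamma(-T)=y$. For large $T$ we can make it so slow that $|\eta(\dot\gamma)|<h(\eta)$ for all nonzero $\eta$ over $\gamma$. The curve $t\mapsto(\gamma(t),t)$ is then noncharacteristic, and the pull-back $\cF'$ of $\cF$ has microsupport in $\{\tau\le0\}\subset T^*\R$. By the microlocal Morse lemma \cite[Corollary 5.4.19]{KS}, restriction gives an isomorphism $R\Gamma([-T,0];\cF')\simeq\cF'_{-T}$. The class $s$ is nonzero on the left, so $\cF_{(y,-T)}\neq0$.

On the other hand $\cF_{(y,0)}=0$. So $\cF$ is not locally constant near $\{y\}\times\R$, and $\SSi(\cF)$ has a nonzero point over this line.
\end{proof}

Let $O$ be an orbit of codimension $c\geq1$, with its intrinsic manifold structure, and let $\nu$ be its normal bundle. Both $\nu$ and $\nu^*$ are $G$-spaces, and the action on $\nu^*\setminus0$ is the one on $Z$. We write $\hat a$ for the fiberwise Fourier transform, a unitary map $L^2(\nu)\to L^2(\nu^*)$.

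Although $O$ is only immersed, the normal exponential map gives tubular coordinates $(y,z)$ near any compact set $K\subset O$. For $a\in L^2(\nu|_K)$ and large $\lambda$ put
\[
(\iota_\lambda a)(y,z)=\lambda^{c/2}\chi(z)\,a(y,\lambda z),
\]
where $\chi$ is a cutoff equal to $1$ near $z=0$. A different cutoff changes $\iota_\lambda a$ by $o(1)$ in $L^2(M)$. For the natural density on $\nu$ we have $(\iota_\lambda a,\iota_\lambda b)\to(a,b)$ as $\lambda\to\infty$, and $\iota_\lambda a\to0$ weakly.

\begin{lem}\label{rescale}
As $\lambda\to\infty$, the following limits hold in $L^2(M)$.
\begin{enumerate}[(a)]
\item $\pi(P)\iota_\lambda a-\iota_\lambda\pi_\nu(P)a\to0$ for $P\in\Psi^\infty(G)$ and $a\in C_c^\infty(\nu)$.
\item $B\iota_\lambda a-\iota_\lambda a'\to0$ for $B\in\Psi^0(M)$ and $a\in L^2(\nu|_K)$, where $\hat a'=\sigma(B)|_{\nu^*}\cdot\hat a$.
\end{enumerate}
\end{lem}

\begin{proof}
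In (a) both functions are supported within $O(1/\lambda)$ of a fixed compact subset of $O$. The maps $\varphi_v$ in \eqref{local} preserve $O$. In the coordinates $(y,\lambda z)$ they converge, with all derivatives in $(y,\lambda z,v)$, to their linearizations along $O$. The kernels $k$ converge to their values on $O$, uniformly as distributions of finite order in $v$. This proves (a).

For (b) we may assume by density that $\hat a\in C_c^\infty(\nu^*\setminus0)$. Then $\iota_\lambda a$ is a superposition of waves $e^{i\lambda z\cdot\theta}\hat a(y,\theta)$. On these $B$ acts as multiplication by $\sigma(B)(y,z;0,\theta)+O(1/\lambda)$, and the superposition is concentrated where $z=O(1/\lambda)$.
\end{proof}

\begin{theo}\label{exact}
Let the fibers $G_x$ be connected and let $p>0$. Then for almost every $t\in\R$,
\[
\cW_c(U(t))=\cC_t\cup\overline\cR .
\]
If \eqref{Loj} holds, then $\cW(U(t))=\cC_t\cup\overline\cR$ for the same $t$.
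\end{theo}

\begin{proof}
Let $\zeta\in Z$ and $\zeta'=g\zeta$, and let $B,B'$ be elliptic at $\zeta,\zeta'$. We claim that $B'U(t)B$ is compact only for a null set of $t$. This suffices. Indeed, $B$ and $B'$ may be taken from a countable family whose microsupports shrink to each point. The claim then gives $\cR\subset\cW_c(U(t))$ outside a single null set. Since $\cW_c$ is closed, Theorem \ref{upper} does the rest.

\emph{Complex time.} As $p>0$, we can write $D=C^\dagger C+D_0$ with $C$ of order $1/2$ and $D_0$ of order zero. The operator $\pi(C)^*\pi(C)$ is nonnegative. By Theorem \ref{equivariance} it generates a unitary group preserving $C^\infty(M)$, so it is essentially self-adjoint. The Dyson series in $\pi(D_0)$ therefore extends $U$ to a strongly continuous family $U(\tau)$, $\operatorname{Im}\tau\le0$. This family is holomorphic in the open half-plane, and $\|U(\tau)\|\le e^{C_1|\tau|}$.

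\emph{Choice of the initial datum.} Let $O$ be the orbit of the base point of $\zeta$, and let $Q\subset\nu^*$ be the orbit of $\zeta$. This is a connected manifold on which $G$ acts transitively, so $p\circ q_Q^*>0$ on $T^*Q\setminus0$. Suppose first that $\zeta'\neq\zeta$. By Lemmas \ref{flows} and \ref{chord}, a trajectory in $T^*Q$ leads from $\zeta$ to $\zeta'$ in some time $t_1$. Extend its initial covector to $\omega\in T^*_\zeta\nu^*$. Then $\omega\notin Z_{\nu^*}$, and Lemma \ref{flows} for the inclusion $Q\to\nu^*$ shows that $\Phi_{t_1}\omega$ lies over $\zeta'$.

Choose $\hat a\in L^2(\nu^*)$ with $\omega\in\WF(\hat a)$, supported in a compact neighborhood of $\zeta$ on which $\sigma(B)\neq0$. If $\zeta'=\zeta$, put $t_1=0$ and require only that $\zeta\in\supp\hat a$.

\emph{Passage to the limit.} For $b\in C_c^\infty(\nu)$ consider $F_\lambda(\tau)=(U(\tau)\iota_\lambda a,\iota_\lambda b)$. These functions are locally bounded. By Lemma \ref{rescale}(a), so are their derivatives
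\[
F_\lambda'(\tau)=\big(U(\tau)\iota_\lambda a,\ i\pi(D^\dagger)\iota_\lambda b\big).
\]
By the Arzel\`a--Ascoli theorem and a diagonal argument, along some sequence $\lambda\to\infty$ we have
\[
(U(\tau)\iota_\lambda a,\iota_\lambda b)\to(w(\tau),b),\qquad w(\tau)\in L^2(\nu),
\]
locally uniformly in $\tau$. By density this holds for every $b\in L^2(\nu)$ supported over a compact subset of $O$. The function $w$ is locally bounded, weakly continuous, and weakly holomorphic for $\operatorname{Im}\tau<0$, and $w(0)=a$.

Lemma \ref{rescale}(a) also shows that $\pi_\nu(D^\dagger)=\pi_\nu(D)^*$, and that $(\partial_t+i\pi_\nu(D))w=0$ for real $t$. The equation remains valid against test functions that are rapidly decreasing in the fibers. The Fourier transform turns the linear maps $\varphi_v$ in \eqref{local} into the dual action and multiplies $k$ by a smooth Jacobian, equal to $1$ on the units. Thus $(\partial_t+iL)\hat w=0$ for some $L\in\cP^1(\nu^*)$ with symbol $p$. By Proposition \ref{localprop}(a), $\zeta'\in\supp\hat w(t_1)$.

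\emph{Conclusion.} Choose $\hat b\in C_c^\infty(\nu^*)$, supported near $\zeta'$ where $\sigma(B')\neq0$, such that $F(\tau)=(w(\tau),b)$ does not vanish at $t_1$. By Lemma \ref{rescale}(b) there are $a_1,b_1$ with
\[
\iota_\lambda a=B\iota_\lambda a_1+o(1),\qquad \iota_\lambda b=B'^*\iota_\lambda b_1+o(1).
\]
If $B'U(t)B$ is compact, then $F(t)=\lim(B'U(t)B\iota_\lambda a_1,\iota_\lambda b_1)=0$. But $F$ is continuous on the closed lower half-plane, holomorphic inside, and not identically zero. By the boundary uniqueness theorem of F.~and M.~Riesz, applied on half-discs, its real zeros form a null set.
\end{proof}

\section{Some counterexamples}

We first show that the hypotheses of Theorem \ref{exact} are needed.

\begin{eg}
If $D=-iX$ for a section $X$ of $A$, then $U(t)$ is the pull-back by a diffeomorphism and nothing spreads. So positivity cannot be dropped. Next let $M=S^1\times S^1$, let $G$ be the family of pair groupoids of the second factor, with coordinate $y$, and let $D=|D_y|$. Then $U(2\pi)=1$, so nonzero exceptional times occur.
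\end{eg}

\begin{prop}\label{flat}
There are a smooth action of $\R^2$ on the torus $\mathbb T^3$, a self-adjoint operator $D$ with $p>0$ on the action groupoid, and a time $t$, such that $\cW(U(t))\not\subset\cC_t\cup\overline\cR$.
\end{prop}

\begin{proof}
Use coordinates $(x,y,z)$ and the commuting fields $\alpha(x)\partial_z$ and $\beta(x)\partial_y$. Here $\alpha=1-\cos x$, and $\beta\ge0$ is a smooth function, to be chosen, that vanishes only at $x=0$. Let $\psi$ be a real classical symbol on $\R^2$ with leading term $|\xi|$ and compactly supported Fourier transform. It defines $D$, with $\pi(D)=\psi(\alpha D_z,\beta D_y)$.

Let $\zeta$ and $\zeta'$ be the covector $dy$ at $(0,0,0)$ and at $(0,0,\pi)$. Over $x=0$ the action on $T^*M$ is trivial, and over $x\neq0$ the set $Z$ consists of multiples of $dx$. Hence $(\zeta',\zeta)\notin\cC_t\cup\overline\cR$ for all $t$.

Let $U_0$ be the group obtained for $\beta\equiv0$. For that action the covectors $dy$ at $(x,0,0)$ and $(x,0,\pi)$ are holonomy related when $x\neq0$. By Theorem \ref{exact} we can fix $t$ such that all these pairs lie in $\cW_c(U_0(t))$. So there are smooth functions $a_j,b_j$, supported within $2^{-j-2}$ of $(2^{-j},0,0)$ and $(2^{-j},0,\pi)$, with $c_j=(U_0(t)a_j,b_j)\neq0$. Take integers
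\[
l_j\ge|c_j|^{-1}+(2+\|a_j\|_{C^j}+\|b_j\|_{C^j})^j,
\]
and put $u_j=e^{il_jy}a_j$ and $v_j=e^{il_jy}b_j$. Then $(U_0(t)u_j,v_j)=c_j$.

Since $\psi$ is Lipschitz and all operators involved commute, $\|(U(t)-U_0(t))u_j\|\le C|t|\,\|\beta D_yu_j\|$. Choose $\beta$ so small on $\supp a_j$, for every $j$, that
\[
|(U(t)u_j,v_j)|\ge|c_j|/2\ge1/(2l_j).
\]
The sequences $u_j$ and $v_j$ are microlocalized at $\zeta$ and $\zeta'$ up to errors $O(l_j^{-\infty})$. If $(\zeta',\zeta)$ were outside $\cW(U(t))$, the left side would be $O(l_j^{-\infty})$.
\end{proof}

In \cite{DK} the dynamics acts on the smooth kernels $\Psi^{-\infty}(G)$. For noncompact $G$ this fails, even if the support condition is abandoned.

\begin{theo}\label{heat}
There is a Hausdorff Lie groupoid $G$, with closed base, connected fibers and anchor of constant rank, with the following properties.
\begin{enumerate}[(a)]
\item For some metric on $A$, the heat kernel of the Laplacian is not locally H\"older continuous on $G$.
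\item There are a self-adjoint $D\in\Psi^1(G)$ with $p>0$ and an $S\in\Psi^{-\infty}(G)$ such that, for almost every $t$, the kernel of $e^{-itD}S$ is not locally Lipschitz on $G$.
\end{enumerate}
\end{theo}

\begin{proof}
Let $\phi:\Z\to\Z$ be an odd function, positive on the positive integers, to be chosen later. Following a construction of P.~Hall \cite{Hall}, extend $\bigoplus_{j\in\Z}\Z e_j$ by an infinite cyclic central subgroup $\langle z\rangle$ so that $[e_i,e_j]=z^{2\phi(j-i)}$. Let $\Gamma$ be the semidirect product with the shift $e_j\mapsto e_{j+1}$. It is generated by $e_0$, $z$ and the shift. The element $z$ is central, and $z^{2\phi(n)}$ has word length at most $4n+4$.

Let $\Sigma$ be a closed hyperbolic surface of genus three. Its fundamental group maps onto the free group of rank three, so $\Sigma$ has a connected $\Gamma$-cover $\hat\Sigma$. For $y\in\hat\Sigma$ over the base point, $\dist(z^{2\phi(n)}y,y)\le Cn$ with $C$ independent of $\phi$. Put
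\[
G=\big((\hat\Sigma\times\hat\Sigma)/\Gamma\times\R\times S^1\big)/\Z,\qquad
1\cdot([y',y''],s,\theta)=([zy',y''],s+\sin\theta,\theta).
\]
The action of $\Z$ is free and proper. Since $z$ is central, $G$ is a Lie groupoid over $\Sigma\times S^1$, with algebroid $T\Sigma\oplus\R$ and fibers $(\hat\Sigma\times\R)/\Z$. Let $\Delta$ be the Laplacian of the product metric.

(a) Let $\hat h$ be the heat kernel of $\hat\Sigma$ at time one. The kernel of $e^{-\Delta}$ at the unit $(y,\theta)$ is
\[
h(\theta)=(4\pi)^{-1/2}\sum_{m\in\Z}\hat h(z^my,y)\,e^{-m^2\sin^2\theta/4}.
\]
Every term is positive and is largest at $\theta=0$. Moreover $\hat h$ dominates the heat kernel of the hyperbolic plane at the same distance. Let $\theta_n=\arcsin(1/2\phi(n))$. The term $m=2\phi(n)$ alone gives
\begin{equation}\label{gap}
h(0)-h(\theta_n)\ge c\,e^{-Cn^2},
\end{equation}
with constants independent of $\phi$. If $\phi(n)\ge e^{n^3}$, then $h$ is not H\"older continuous at $0$.

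(b) Let $\chi\ge0$ be an even Schwartz function with integral one and compactly supported Fourier transform. Put $\psi=\chi*|\cdot|$ and $f=\chi*e^{-|\cdot|}$. Then $\psi$ is positive and strictly increasing on $[0,\infty)$, the difference $\psi(\lambda)-|\lambda|$ decreases rapidly, and $f(\lambda)\ge ce^{-|\lambda|}$. By finite propagation speed \cite{CGT},
\[
D=\psi(\sqrt\Delta)\in\Psi^1(G),\qquad S=f(\sqrt\Delta)\in\Psi^{-\infty}(G).
\]
Indeed, these are locally finite sums of translates of fixed kernels on $\mathbb H^2\times\R$.

Let $m_\theta$ be the local spectral measure of $\sqrt\Delta$ at the unit $(y,\theta)$. The value there of the kernel of $e^{-i\tau D}S$ is
\[
F_\theta(\tau)=\int e^{-i\tau\psi}f\,dm_\theta .
\]
This function is holomorphic in the lower half-plane. It is bounded by $F_\theta(0)$, which by finite propagation speed is bounded independently of $\theta$ and $\phi$.

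The functions $e^{-j\psi}$, $j\ge1$, span a dense subspace of $C_0[0,\infty)$. Approximate $e^{-\lambda^2}/f(\lambda)$ by them and use \eqref{gap}. We obtain integers $J_n$ and numbers $\delta_n\in(0,1]$, independent of $\phi$, with
\[
\max_{1\le j\le J_n}|F_0(-ij)-F_{\theta_n}(-ij)|\ge\delta_n .
\]
Now require also that $\phi(n)\ge(2/\delta_n)^{nJ_n}$.

Suppose that $\theta\mapsto F_\theta(t)$ is Lipschitz at $0$ for all $t$ in a set of positive measure. Then $|F_0-F_\theta|\le C|\theta|$ on a bounded set of positive measure, whose harmonic measure seen from $-ij$ is at least $c/j$. The two-constants theorem gives
\[
\delta_n\le C'\theta_n^{c/J_n}\le C'(\delta_n/2)^{cn},
\]
which is false for large $n$.
\end{proof}

\begin{remark}
Compactly supported Fourier integral operators on $G$ preserve $C_c^\infty(G)$ \cite{LV1}. By Theorem \ref{heat}(b), the remainder in the main theorem of \cite{LV2} therefore cannot in general be taken smooth on $G$. Nevertheless the group $U(t)$ on the base always preserves $C^\infty(M)$, by Theorem \ref{equivariance}.
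\end{remark}

\end{document}
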